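\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\title[Random interpolation by multipliers]{Random Interpolating Sequences for Dirichlet Spaces and their Multipliers in the Ball and the Polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the 0-1 law for interpolation by multipliers of the Dirichlet spaces $\cD_\alpha$, $0\le\alpha\le1$, on the ball, the polydisc and any finite product of balls. Although these spaces in general lack the Pick property, simple, universal and multiplier interpolation coincide almost surely for random sequences with prescribed radii. The breakpoint $\alpha=1/2$, found in the disc by Chalmoukis, Hartmann, Kellay and Wick, persists in every dimension. For $\alpha=0$ we obtain that a random sequence is almost surely interpolating for $H^\infty$ exactly when it is almost surely separated, which solves a problem of Dayan, Wick and Wu.
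\end{abstract}

\maketitle

\section{Introduction}

In a space with the complete Pick property, a sequence is interpolating for the multiplier algebra precisely when it is separated and generates a Carleson measure \cite{AHMR}. Most of the classical spaces in several variables do not have this property, and then much less is known. For bounded functions on the ball or the polydisc, uniform separation is sufficient but not necessary \cite{Be,BCL}, and in the polydisc separation together with the Carleson condition is necessary but not sufficient \cite{BCL}. The purpose of this paper is to show that for random sequences the problem nevertheless has a complete answer.

We work on a product of unit balls $\Omega=\BB_{d_1}\times\dots\times\BB_{d_q}$, whose points are written $z=(z_1,\dots,z_q)$. The ball is the case $q=1$, and the polydisc the case $d_1=\dots=d_q=1$. Let $\sigma$ be normalized surface measure on $\Sp=\prod_i\partial\BB_{d_i}$. Given nonzero vectors of radii $r_j\in[0,1)^q$ and independent points $\zeta_j\in\Sp$ with law $\sigma$, our random sequence is
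\[
\Lambda=(\lambda_j)_{j\ge1},\qquad \lambda_j=(r_{j,1}\zeta_{j,1},\dots,r_{j,q}\zeta_{j,q}).
\]
For $m\in\NN^q$ we write $d\cdot m=\sum_i d_im_i$ and
\[
N_m=\#\{j:\ 2^{-m_i-1}<1-r_{j,i}\le 2^{-m_i}\text{ for all } i\},
\]
and we assume that these numbers are finite.

On a single ball consider the kernels
\[
k^{(s)}(z,w)=\frac1{(1-\langle z,w\rangle)^{s}}\quad(s>0),\qquad
k^{(0)}(z,w)=\log\frac{e}{1-\langle z,w\rangle}.
\]
For $\alpha\in[0,1]^q$, the Dirichlet space $\cD_\alpha=\cD_\alpha(\Omega)$ has the reproducing kernel
\[
k_w(z)=k(z,w)=\prod_{i=1}^q k^{(s_i)}(z_i,w_i),\qquad s_i=d_i(1-\alpha_i),
\]
and $\cM_\alpha$ is its multiplier algebra. A scalar $\alpha$ stands for $(\alpha,\dots,\alpha)$. Thus $\cD_0$ is the Hardy space, $\cM_0=H^\infty(\Omega)$, and $\cD_1$ is the Dirichlet space. A sequence $(\lambda_j)$ is called
\begin{itemize}
\item \emph{multiplier interpolating} if $\{(\varphi(\lambda_j))_j:\varphi\in\cM_\alpha\}=\ell^\infty$,
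\item \emph{universally interpolating} if $\{(f(\lambda_j)/\|k_{\lambda_j}\|)_j:f\in\cD_\alpha\}=\ell^2$,
\item \emph{simply interpolating} if the latter set contains $\ell^2$,
\item \emph{separated} if $\sup_{j\ne j'}G(\lambda_j,\lambda_{j'})<1$, where $G(z,w)=|k(z,w)|/(\|k_z\|\|k_w\|)$.
\end{itemize}
Each of these properties implies the next one (see Section \ref{SMain}).

In the disc, the 0-1 law for interpolation is due to Cochran \cite{C} and Rudowicz \cite{R} for $\alpha=0$, and to Chalmoukis, Hartmann, Kellay and Wick \cite{CHKW} for $0<\alpha\le1$. Massaneda \cite{Mas} studied separation, Carleson measures and Hardy space interpolation in the ball. Dayan, Wick and Wu \cite{DWW} extended the theorem of \cite{CHKW} to $\BB_d$ in the range $1-1/d\le\alpha<1$, where the Pick property holds. They also found the laws for separation and for universal interpolation in $H^2(\DD^q)$. For $H^\infty(\DD^q)$ they proved that
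\begin{equation}\label{DWW}
\sum_m N_m^{1+1/q}2^{-|m|/q}<\infty\ \Longrightarrow\ \Lambda\text{ is a.s.\ interpolating}\ \Longrightarrow\ \sum_m N_m^22^{-|m|}<\infty,
\end{equation}
and left open whether the last condition is sufficient. Chalmoukis, Dayan and Lamberti \cite{CDL} later determined the random Carleson sequences for the Hardy spaces of the ball and the polydisc, and also discussed Carleson sequences for Dirichlet-type kernels. To our knowledge, the law for multiplier interpolation was not known for any $\cD_\alpha(\Omega)$ without the Pick property.

\subsection{Zero sequences and separation}

Two conditions on the radii govern the problem. With $\kappa_j=\|k_{\lambda_j}\|^2$, which is not random, the first one is
\begin{equation}\tag{Z}\label{Z}
\sum_j\kappa_j^{-1}<\infty .
\end{equation}
By a \emph{zero sequence} we mean a sequence on which some nonzero function of $\cD_\alpha$ vanishes. The next statement extends results obtained in the disc in \cite{Bog,CHKW}.

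\begin{prop}\label{PZero}
Let $\alpha\in[0,1]^q$ and suppose that \eqref{Z} fails. Then almost surely $\Lambda$ is not simply interpolating. If moreover $\liminf_j r_{j,i}>0$ for every $i$, then almost surely $\Lambda$ is not a zero sequence.
\end{prop}

Given $\gamma\in(0,1)$, put $\gamma_i=\gamma$ if $\alpha_i=1$, and $\gamma_i=1$ otherwise. The second condition is
\begin{equation}\tag{S}\label{S}
\sum_m N_m^2\prod_{i=1}^q2^{-\gamma_id_im_i}<\infty\quad\text{for some }\gamma\in(0,1).
\end{equation}
It combines the separation criteria of \cite{C,Mas,CHKW,DWW}.

\begin{prop}\label{PSep}
Let $\alpha\in[0,1]^q$. The probability that $\Lambda$ is separated is $1$ if \eqref{S} holds, and $0$ otherwise.
\end{prop}

\subsection{Interpolation in $\cD_\alpha$ and $\cM_\alpha$}

Most of the work goes into the following theorem. In the disc and in the ball, \eqref{Z} was known to imply the Carleson condition almost surely when $\alpha\in(0,1)$, see \cite{CHKW,DWW}. Without the Pick property a stronger conclusion is needed.

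\begin{theorem}\label{TUnion}
Let $\alpha\in(0,1]^q$. If \eqref{Z} holds, then almost surely $\Lambda$ is a finite union of multiplier interpolating sequences.
\end{theorem}

This leads to our main result.

\begin{theorem}\label{TMain}
Let $\alpha\in(0,1]^q$ or $\alpha=0$. If \eqref{Z} and \eqref{S} hold, then $\Lambda$ is almost surely multiplier interpolating. Otherwise, almost surely it is not even simply interpolating.

In particular, for scalar $\alpha$ and for each of the three notions of interpolation,
\[
P(\Lambda\text{ is interpolating})=\begin{cases}1\\0\end{cases}
\text{ if and only if }\quad\Sigma_\alpha\begin{cases}<\infty\\=\infty,\end{cases}
\]
where
\[
\Sigma_\alpha=
\begin{cases}
\sum_m2^{-d\cdot m}N_m^2,&0\le\alpha<1/2,\\[3pt]
\sum_m2^{-(1-\alpha)d\cdot m}N_m,&1/2\le\alpha<1,\\[3pt]
\sum_mN_m\prod_i(1+m_i)^{-1},&\alpha=1.
\end{cases}
\]
\end{theorem}

For $\Omega=\DD$ we recover the interpolation theorems of \cite{CHKW}, which are not used in the proof. The whole scalar range is covered on every $\Omega$. Vector weights having both zero and nonzero entries are not treated here.

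\begin{coro}\label{CBreak}
For each of the three notions of interpolation the following holds.
\begin{enumerate}
\item For $0\le\alpha<1/2$, almost sure interpolation is equivalent to almost sure separation.
\item For $1/2\le\alpha\le1$, it is equivalent to being almost surely a zero sequence, provided that $\liminf_jr_{j,i}>0$ for every $i$.
\end{enumerate}
\end{coro}

The proviso is automatic in the ball. In a product it excludes sequences lying, for instance, in $\{z_1=0\}$.

\subsection{Back to bounded functions}

The case $\alpha=0$ closes the gap in \eqref{DWW}, and also settles the corresponding problem in the ball.

\begin{coro}\label{CHinf}
The sequence $\Lambda$ is almost surely interpolating for $H^\infty(\Omega)$ if and only if $\sum_m2^{-d\cdot m}N_m^2<\infty$. If only $N_m\lesssim2^{(1-\delta)d\cdot m}$ for some $\delta\in(0,1)$, then it is almost surely a finite union of such interpolating sequences.
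\end{coro}

In the ball and the polydisc the second statement is sharp as well: by \cite{CDL}, its hypothesis is already necessary for the almost sure Carleson condition.

The corollary cannot be obtained through uniform separation, which is the route to \eqref{DWW}. In $\DD^q$, $q\ge2$, take for each $n\ge1$ exactly $\lfloor2^{qn/2}/n\rfloor$ points with all radii equal to $1-2^{-n}$. This sequence is almost surely interpolating. However $\sum_j(1-r_{j,1})=\infty$, so the product of the pseudohyperbolic distances from $\lambda_1$ to the other points always vanishes (compare \cite[Theorem 4.1]{Mal}). Thus almost sure separation does not imply almost sure uniform separation, which answers \cite[Question 1]{DWW} in the negative.

\subsection{Organization of the paper}

Section \ref{SDet} is deterministic. It shows how to build interpolating multipliers when a sequence splits into layers whose potentials, away from their own points, decrease very fast. In Section \ref{SProb} we find such layers in a random sequence. The key is to sort the points according to the last earlier generation that they meet, rather than according to their own generation. Separation is studied in Section \ref{SSep}, and Theorem \ref{TMain} and its corollaries are proved in Section \ref{SMain}. The annex contains the proof of Proposition \ref{PZero}.

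We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Omega$, $\alpha$ and other fixed parameters, and $A\simeq B$ if $A\lesssim B\lesssim A$. In Section \ref{SDet} these constants do not depend on the parameter $\ve$.

\section{A sufficient condition for multiplier interpolation}\label{SDet}

On the closed ball of $\mathbb C^d$ put $\Delta(z,w)=|1-\langle z,w\rangle|$. Recall that $\Delta^{1/2}$ satisfies the triangle inequality, and that for $|w|=1$ and $0<h\le2$ the subset $\{\Delta(\cdot,w)\le h\}$ of the sphere has measure $\simeq h^d$ \cite[Section 5.1]{Ru}. Also $\Delta(z,w)\le2\Delta(z,rw)$ for $0\le r\le1$. Consequently
\begin{equation}\label{cap}
P\big(\Delta(r\zeta_{j,i},w)\le h\big)\lesssim h^{d_i},\qquad |w|\le1,\ 0\le r\le1 .
\end{equation}
We have $|k^{(s)}|\simeq F_s(\Delta)$, where $F_s(h)=h^{-s}$ for $s>0$ and $F_0(h)=\log(e/h)$. On $(0,2]$ these functions are decreasing and bounded below, and $F_s(h/2)\lesssim F_s(h)$.

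For the rest of this section $\alpha\in(0,1]^q$.

\subsection{An equivalent norm}

Let $\cH_s$ be the space on $\BB_d$ with kernel $k^{(s)}$, and let $R$ be the radial derivative. The coefficient of $\langle z,w\rangle^n$ in $k^{(s)}$ is comparable to $(1+n)^{s-1}$. Hence $(1+R)^b$ is an isomorphism of $\cH_s$ onto $\cH_{s+2b}$ for $b\in\NN$. Up to a constant factor in the norm, $\cH_{s+2d}$ is the Bergman space of the measure
\[
d\nu=(1-|z|^2)^{d+s-1}dV .
\]
On $\Omega$ we let $\nu$ be the product of the corresponding measures and $D=\prod_i(1+R_i)^{d_i}$. Then $\|f\|_*=\|Df\|_{L^2(\nu)}$ is an equivalent norm on $\cD_\alpha$. For holomorphic $\varphi$ define the seminorm
\[
[\varphi]=\sup_{\|f\|_*\le1}\|D(\varphi f)-\varphi Df\|_{L^2(\nu)},
\]
which vanishes on constants. We have
\begin{equation}\label{comm}
\|\varphi f\|_*\le(\|\varphi\|_\infty+[\varphi])\|f\|_*,\qquad
[\varphi\psi]\le\|\varphi\|_\infty[\psi]+[\varphi](\|\psi\|_\infty+[\psi]).
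\end{equation}
The second inequality follows from the first by adding and subtracting $\varphi D(\psi f)$. It will be essential that the constants in \eqref{comm} are equal to one.

\subsection{Peak functions}

We start with a single ball $\BB_d$ and $k=k^{(s)}$, $0\le s<d$. For $\lambda\in\BB_d$ let
\[
v_\lambda(z)=\log\frac{k(\lambda,\lambda)}{k(z,\lambda)},\qquad
Y_\lambda(z)=\frac{|k(z,\lambda)|}{k(\lambda,\lambda)}=e^{-\Re v_\lambda(z)},
\]
with $v_\lambda(\lambda)=0$. Then $|\Im v_\lambda|\le\pi d/2$ and $Y_\lambda\lesssim1$. For $0<\ve\le1$ set
\[
\theta_\lambda=\exp(-\ve^2v_\lambda^2),\qquad
W_\lambda=\exp\big(-\tfrac12\ve^2(\Re v_\lambda)^2\big),\qquad L=e^{1/\ve^2}.
\]

\begin{lem}\label{LPeak}
We have $\theta_\lambda(\lambda)=1$ and
\begin{equation}\label{peak1}
|\theta_\lambda-W_\lambda^2|\lesssim\ve,\qquad|\theta_\lambda|\lesssim W_\lambda\le\min(1,LY_\lambda).
\end{equation}
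Moreover, for $1\le a\le d$ and $z\in\BB_d$,
\begin{equation}\label{peak2}
\int_{\BB_d}|k^{(s+2d-2a)}(z,y)|\,\frac{|R^a\theta_\lambda(y)|^2}{W_\lambda(y)}\,d\nu(y)\lesssim\ve\min(1,LY_\lambda(z)).
\end{equation}
\end{lem}

\begin{proof}
In the strip $|\Im u|\le\pi d/2$, the function $e^{-u^2}$ and its first $d$ derivatives are $O(e^{-(\Re u)^2/2})$. Taking $u=\ve v_\lambda$ and using $\ve^2x^2/2\ge x-1/(2\ve^2)$ for real $x$, we get \eqref{peak1}.

Let $\beta(h)=1/(h^sF_s(h))$. Thus $\beta=1$ if $s>0$, and $\beta=1/F_0\lesssim1$ if $s=0$. Differentiation gives $|R^bv_\lambda(y)|\lesssim\beta(\Delta)\Delta^{-b}$ for $1\le b\le d$, where $\Delta=\Delta(y,\lambda)$. For $h=2,1,\frac12,\dots$ let $S_h=\{y:h/2<\Delta(y,\lambda)\le h\}$. By the chain rule,
\begin{equation}\label{der}
|R^a\theta_\lambda|\lesssim\ve\,W_\lambda\,\beta(h)h^{-a}\quad\text{on }S_h .
\end{equation}
We claim that
\begin{equation}\label{shell}
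\int_{S_h}|k^{(s+2d-2a)}(z,y)|\,d\nu(y)\lesssim h^{2a+s}\min\big(F_s(h),|k(z,\lambda)|\big).
\end{equation}
The integrand is $\lesssim\Delta(z,y)^{2a-2d}F_s(\Delta(z,y))$, and in polar coordinates one sees that $\nu\{\Delta(\cdot,w)\le u\}\lesssim u^{2d+s}$ for all $w$. If $\Delta(z,\lambda)\ge4h$, then $\Delta(z,y)\ge\Delta(z,\lambda)/4\ge h$ on $S_h$, and \eqref{shell} follows. If $\Delta(z,\lambda)<4h$, then $F_s(h)\lesssim|k(z,\lambda)|$, and $\Delta(z,y)\le9h$ on $S_h$. Decomposing dyadically around $z$, we bound the integral by a constant times the sum of $u^{2a+s}F_s(u)$ over dyadic $u\le\min(2,16h)$. As $a\ge1$, this is $\lesssim h^{2a+s}F_s(h)$, and the claim is proved.

Put $x_h=\log(k(\lambda,\lambda)/F_s(h))$. By \eqref{der} and \eqref{shell}, the integral in \eqref{peak2} is at most a constant times
\[
\ve^2\sum_h\beta(h)\,\big(\sup_{S_h}W_\lambda\big)\min\big(1,e^{x_h}Y_\lambda(z)\big).
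\]
Fix $l\in\mathbb Z$ and consider those $h$ for which $l\le x_h<l+1$. On $S_h$ we have $\Re v_\lambda=l+O(1)$, so $W_\lambda\lesssim e^{-\ve^2l^2/4}$. The sum of $\beta(h)$ over these $h$ is $O(1)$. Indeed, for $s>0$ there are boundedly many of them, while for $s=0$ we are adding the reciprocals of those terms of a fixed positive arithmetic progression which lie in an interval $(A,eA]$. We are left with
\[
\ve^2\sum_{l\in\mathbb Z}e^{-\ve^2l^2/4}\min\big(1,e^lY_\lambda(z)\big).
\]
Since $\sum_le^{-\ve^2l^2/4}\lesssim1/\ve$ and $\sum_le^{l-\ve^2l^2/4}\lesssim L/\ve$, this proves \eqref{peak2}.
\end{proof}

For $\lambda\in\Omega$ we define $\theta_\lambda$, $W_\lambda$ and $Y_\lambda$ as the products of the above functions over the $q$ factors. Then \eqref{peak1} holds with $L^q$ in place of $L$.

\begin{lem}\label{LSum}
Let $\Gamma\subset\Omega$ be finite and suppose that $\sum_{\lambda\in\Gamma}\min(1,L^qY_\lambda)\le2$ on $\Omega$. If $|w_\lambda|\le1$, then $H=\sum_{\lambda\in\Gamma}w_\lambda\theta_\lambda$ satisfies $[H]\lesssim\sqrt\ve$.
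\end{lem}

\begin{proof}
By Leibniz' rule, $D(Hf)-HDf$ is a fixed linear combination of the functions $(R^aH)f_a$, where $a\ne0$, $0\le a_i\le d_i$, and
\[
R^a=\prod_iR_i^{a_i},\qquad f_a=\prod_i(1+R_i)^{d_i-a_i}f .
\]
Fix $a$, let $E=\{i:a_i>0\}$, and write $z=(z',z'')$ and $\nu=\nu'\times\nu''$ according to $E$ and its complement. Let $\cH$ be the space in the variables $z'$ with kernel $K=\prod_{i\in E}k^{(s_i+2d_i-2a_i)}$. The isomorphisms described above give
\begin{equation}\label{slice}
\int\|f_a(\cdot,z'')\|_{\cH}^2\,d\nu''(z'')\simeq\|f\|_*^2 .
\end{equation}
Since $\sum_\lambda W_\lambda\le2$, the Cauchy--Schwarz inequality yields $|R^aH|^2\le2\sum_\lambda|R^a\theta_\lambda|^2/W_\lambda$. Each term of this sum is a product over the factors. Using \eqref{peak2} for $i\in E$ and \eqref{peak1} for $i\notin E$, we obtain for every $z\in\Omega$
\[
\int|K(z',y')|\,|R^aH(y',z'')|^2d\nu'(y')\lesssim\ve^{\#E}\sum_\lambda\min(1,L^qY_\lambda(z))\le2\ve .
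\]
By duality and Schur's test, every positive measure $\mu$ satisfies
\[
\int|g|^2d\mu\le\|g\|_{\cH}^2\,\sup_{z'}\int|K(z',y')|\,d\mu(y'),\qquad g\in\cH.
\]
Apply this to $g=f_a(\cdot,z'')$ and $d\mu=|R^aH(\cdot,z'')|^2d\nu'$, and integrate in $z''$. By \eqref{slice} we get $\|(R^aH)f_a\|_{L^2(\nu)}^2\lesssim\ve\|f\|_*^2$.
\end{proof}

\subsection{Gluing layers}

The next proof damps what has already been built before adding new values. This principle is familiar from Jones' interpolation formula \cite{J} and from the constructions of Dirichlet multipliers in \cite{MS,Boe}. Peak functions with values close to $[0,1]$ are a classical tool for peak interpolation in uniform algebras.

\begin{prop}\label{PGlue}
There is $c_0=c_0(\Omega,\alpha)\in(0,1)$ with the following property. Let a sequence $\Gamma$ be partitioned into layers $\Gamma_t$, indexed by a subset of $\NN$. Suppose that there are sets $Q_\lambda\subset\Omega$, $\lambda\in\Gamma$, and numbers $\ve_t>0$ with $\sum_t\sqrt{\ve_t}\le c_0$, such that for every $t$:
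\begin{itemize}
\item[(a)] the sets $Q_\lambda$, $\lambda\in\Gamma_t$, are pairwise disjoint;
\item[(b)] if $\lambda\in\Gamma_t$, then $Q_\lambda$ contains no other point of $\bigcup_{t'\le t}\Gamma_{t'}$;
\item[(c)] for every $z\in\Omega$, $\ \sum_{\lambda\in\Gamma_t,\ z\notin Q_\lambda}Y_\lambda(z)\le\ve_t\exp(-q/\ve_t^2)$.
\end{itemize}
Then $\Gamma$ is multiplier interpolating.
\end{prop}

\begin{proof}
Closed balls of $\cM_\alpha$ are compact for pointwise convergence, so it is enough to treat finite $\Gamma$ with a uniform bound. We may then label the layers $t=1,\dots,N$. Let $|w_\lambda|\le1$. Forming $\theta_\lambda$ with the parameter $\ve_t$ when $\lambda\in\Gamma_t$, define
\[
g_t=\sum_{\lambda\in\Gamma_t}\theta_\lambda,\qquad H_t=\sum_{\lambda\in\Gamma_t}w_\lambda\theta_\lambda,\qquad
\varphi_0=0,\quad\varphi_t=(1-g_t)\varphi_{t-1}+H_t .
\]
By (c) and \eqref{peak1},
\begin{equation}\label{far}
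\sum_{\lambda\in\Gamma_t,\ z\notin Q_\lambda}|\theta_\lambda(z)|\lesssim\ve_t .
\end{equation}
By (a), at most one $\lambda\in\Gamma_t$ is missing from this sum, and for it $\theta_\lambda(z)$ is within $O(\ve_t)$ of $[0,1]$. Hence $|1-g_t|+|H_t|\le1+C\ve_t$ on $\Omega$. By induction, $\|\varphi_t\|_\infty\le\prod_{t'\le t}(1+C\ve_{t'})\le2$ if $c_0$ is small.

Conditions (a) and (c) also allow us to apply Lemma \ref{LSum}, so $[g_t]+[H_t]\lesssim\sqrt{\ve_t}$. Now \eqref{comm} gives
\[
1+[\varphi_t]\le(1+C\sqrt{\ve_t})(1+[\varphi_{t-1}]).
\]
Therefore the multiplier norm of $\varphi_N$ is bounded in terms of $\Omega$ and $\alpha$ only.

Finally let $\lambda\in\Gamma_t$. By (b) and \eqref{far} we have $g_t(\lambda)=1+O(\ve_t)$ and $H_t(\lambda)=w_\lambda+O(\ve_t)$, while $g_{t'}(\lambda)$ and $H_{t'}(\lambda)$ are $O(\ve_{t'})$ for $t'>t$. Thus
\[
|\varphi_N(\lambda)-w_\lambda|\le C\sum_{t'}\ve_{t'}\le1/2
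\]
if $c_0$ is small. Applying the construction repeatedly to the error and summing a geometric series, we obtain an exact solution.
\end{proof}

\subsection{Finite unions}

The averaging argument below goes back to Drury \cite{Dr} and Varopoulos \cite{V}. For multiplier algebras see Amar \cite{Am}. We give the proof in the form we need.

\begin{lem}\label{LUnion}
A separated sequence which is a finite union of multiplier interpolating sequences is multiplier interpolating.
\end{lem}

\begin{proof}
We first find, for distinct points $\lambda,\lambda'$ of the sequence, multipliers $\psi_{\lambda\lambda'}$ of uniformly bounded norm which equal $0$ at $\lambda$ and $1$ at $\lambda'$. By separation there is a fixed $\delta>0$ such that, for some $i$, the $i$th factor of $G(\lambda,\lambda')$ is at most $e^{-\delta}$. Since we can replace $\psi$ by $1-\psi$, we may assume $|\lambda_i|\ge|\lambda_i'|$, the subscript denoting here the $i$th component. With $\ve=1/(2d_i)$, the number $u=\ve v_{\lambda_i}(\lambda_i')$ lies in the half-strip $\Re u\ge\ve\delta$, $|\Im u|\le\pi/4$. There $1-e^{-u^2}$ has no zero and tends to $1$ at infinity, so its modulus is bounded below. By Lemma \ref{LSum} for one point of one ball, we can take
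\[
\psi_{\lambda\lambda'}(z)=\frac{1-\theta_{\lambda_i}(z_i)}{1-\theta_{\lambda_i}(\lambda_i')}.
\]

By induction and compactness it suffices to consider disjoint finite subsets $\Gamma,\Gamma'$ of the sequence with interpolation constants at most $A$, and to get a uniform bound for their union. For $\omega\in\{\pm1\}^\Gamma$ choose $\varphi_\omega$ of norm at most $A$ with values $\omega$ on $\Gamma$, and let $u_\lambda$ be the average of $\omega_\lambda\varphi_\omega$ over $\omega$. Then $u_\lambda$ is $1$ at $\lambda$ and $0$ on the rest of $\Gamma$. Bessel's inequality shows that the multiplication operators satisfy
\[
\sum_\lambda\|M_{u_\lambda}f\|^2\le A^2\|f\|^2,\qquad\sum_\lambda\|M_{u_\lambda}^*f\|^2\le A^2\|f\|^2 .
\]
Hence $\|\sum_\lambda u_\lambda^2\chi_\lambda\|_{\cM_\alpha}\le A^2\max_\lambda\|\chi_\lambda\|_{\cM_\alpha}$ for arbitrary multipliers $\chi_\lambda$. Define $u_{\lambda'}$, $\lambda'\in\Gamma'$, in the same way. For $|w_\lambda|\le1$ the multiplier
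\[
\sum_{\lambda\in\Gamma}w_\lambda u_\lambda^2\Big(1-\sum_{\lambda'\in\Gamma'}u_{\lambda'}^2\psi_{\lambda\lambda'}\Big)
\]
has uniformly bounded norm, equals $w$ on $\Gamma$, and vanishes on $\Gamma'$. Exchange the roles of $\Gamma$ and $\Gamma'$ and add.
\end{proof}

\section{Proof of Theorem \ref{TUnion}}\label{SProb}

Single points are interpolating. So we are free to discard finitely many points, and to split $\Lambda$ into finitely many parts. In particular we assume $\sum_j\kappa_j^{-1}\le1/2$. We write $Y_j=Y_{\lambda_j}$, and $\kappa_{j,i}\ge1$ for the $i$th factor of $\kappa_j$.

\subsection{Generations and boxes}

Since every $\alpha_i$ is positive, there is $p\in(1,2]$ with $ps_i<d_i$ for all $i$. From this and \eqref{cap},
\begin{equation}\label{Lp}
F_{s_i}(h)\lesssim h^{-d_i/p},\qquad\EE|k(z,\lambda_j)|^p\lesssim1\quad(z\in\Omega).
\end{equation}
Fix $\eta\in(0,1)$ with $p(1-2q\eta)\ge1+2\eta$. Let $M_n=2^{(1+\eta)^n}$, and define the $n$th \emph{generation} and its mass by
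\[
B_n=\{j:M_n\le\kappa_j<M_n^{1+\eta}\},\qquad\mu_n=\sum_{j\in B_n}\kappa_j^{-1}.
\]
The generations up to the $n$th contain at most $M_n^{1+\eta}$ indices altogether.

For $j\in B_n$ define integers $b_i\in[0,1+1/\eta]$ by $M_n^{\eta b_i}\le\kappa_{j,i}<M_n^{\eta(b_i+1)}$. Fix an integer $T$ with $(1+\eta)^{1-T}\le\eta/2$. After a finite splitting which depends only on the radii, we may assume that $(b_1,\dots,b_q)$ is the same for all $j$, and that the $n$ with $B_n\ne\emptyset$ are all congruent modulo $T$. For such $n$,
\begin{equation}\label{count}
\#B_n\le M_n^{1+\eta},\qquad\#\bigcup_{n'<n}B_{n'}\le M_n^{\eta/2}.
\end{equation}

Put $\varrho_{n,i}=2M_n^{-p\eta(b_i-1)_+/d_i}$, which is nonincreasing in $n$. As $\eta\sum_i(b_i+1)\ge1$, we have $\eta\sum_i(b_i-1)_+\ge1-2q\eta$, and so
\begin{equation}\label{vol}
\prod_i\varrho_{n,i}^{d_i}\lesssim M_n^{-1-2\eta}.
\end{equation}
To $j\in B_n$ we attach a \emph{box} and its enlarged trace on the boundary,
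\begin{align*}
Q_j&=\{z\in\Omega:\Delta(z_i,\zeta_{j,i})\le\varrho_{n,i}\text{ for all }i\},\\
Q_j^*&=\{\xi\in\Sp:\Delta(\xi_i,\zeta_{j,i})\le4\varrho_{n,i}\text{ for all }i\}.
\end{align*}
If a box $Q_{j'}$ of the same or a later generation meets $Q_j$, then $\zeta_{j'}\in Q_j^*$ by the triangle inequality.

Suppose that $z\notin Q_j$, say $\Delta(z_i,\zeta_{j,i})>\varrho_{n,i}$. Then $b_i\ge2$ and $\Delta(z_i,\lambda_{j,i})>\varrho_{n,i}/2$. By \eqref{Lp}, the $i$th factor of $Y_j(z)$ is $\lesssim M_n^{\eta(b_i-1)}/\kappa_{j,i}\le M_n^{-\eta}$. The other factors are bounded, so
\begin{equation}\label{small}
Y_j(z)\lesssim M_n^{-\eta},\qquad j\in B_n,\ z\notin Q_j .
\end{equation}
In particular $\lambda_j\in Q_j$ when $n$ is large, because $Y_j(\lambda_j)=1$.

\begin{lem}\label{LBox}
Let $J=\lceil2/\eta\rceil$. Almost surely, for all large $n$ and all $j\in B_n$:
\begin{itemize}
\item[(i)] $Q_j$ contains no point $\lambda_{j'}$ of an earlier generation;
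\item[(ii)] $Q_j$ meets fewer than $J$ other boxes of generation $n$;
\item[(iii)] $\Delta(\lambda_{j,i},\lambda_{j',i})>4M_n^{-5}$ for all $j'\in B_n\setminus\{j\}$ and all $i$.
\end{itemize}
\end{lem}

\begin{proof}
By independence, \eqref{cap}, \eqref{count} and \eqref{vol}, the probabilities that (i), (ii), (iii) fail for some $j\in B_n$ are at most constant multiples of
\[
M_n^{\eta/2}M_n^{-\eta},\qquad M_n^{1+\eta}(M_n^{-\eta})^J,\qquad M_n^{2+2\eta}M_n^{-5},
\]
respectively. All three are summable, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{The potential outside the boxes}

Let $U_0=\Sp$, and $U_t=\bigcup_{j\in B_t}Q_j^*$ for $t\ge1$. By \eqref{count} and \eqref{vol},
\begin{equation}\label{Ut}
\sigma(U_t)\lesssim M_t^{-\eta}.
\end{equation}
As in \cite{CHKW}, the main probabilistic estimate rests on an exponential moment.

\begin{lem}\label{LPot}
Almost surely, for all large $n$, all $0\le t<n$ and all $z\in\Omega$,
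\[
V_{t,n}(z):=\sum_{j\in B_n,\ \zeta_j\in U_t,\ z\notin Q_j}Y_j(z)\ \lesssim\ \mu_n\,\sigma(U_t)^{1-1/p}+M_n^{-\eta/2}.
\]
\end{lem}

\begin{proof}
Write $M=M_n$, and fix a Euclidean $M^{-5}$-net $\mathcal N\subset\Omega$ with at most $M^C$ elements. For $y\in\mathcal N$, $t<n$ and $j\in B_n$ let
\[
X_j(y)=\min(Y_j(y),M^{-\eta})\,\mathbf 1_{\{\zeta_j\in U_t\}}.
\]
Condition on the generations before $n$, which fixes $U_t$. The $X_j(y)$ are then independent, with values in $[0,M^{-\eta}]$. H\"older's inequality and \eqref{Lp} give
\[
A:=\sum_j\EE X_j(y)\lesssim\mu_n\sigma(U_t)^{1-1/p}.
\]
Since $e^x\le1+2x$ on $[0,1]$, we have $\EE\exp(M^\eta\sum_jX_j(y))\le\exp(2M^\eta A)$. By Markov's inequality,
\begin{equation}\label{chern}
\sum_jX_j(y)\le2A+M^{-\eta/2}
\end{equation}
except with probability $\exp(-M^{\eta/2})$. The series $\sum_nnM_n^C\exp(-M_n^{\eta/2})$ converges. So almost surely, for all large $n$, \eqref{chern} holds for all $y\in\mathcal N$ and all $t<n$.

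Now let $z\in\Omega$ and choose $y\in\mathcal N$ with $|z-y|\le M^{-5}$. Call $j\in B_n$ exceptional if $\Delta(z_i,\lambda_{j,i})\le M^{-5}$ for some $i$. By Lemma \ref{LBox}(iii) there are at most $q$ exceptional indices, and by \eqref{small} they contribute $O(M^{-\eta})$ to $V_{t,n}(z)$. For any other $j$ we have $\Delta(y_i,\lambda_{j,i})\le2\Delta(z_i,\lambda_{j,i})$ for all $i$, whence $Y_j(z)\lesssim Y_j(y)$. Together with \eqref{small}, this shows that the contribution of $j$ is $\lesssim X_j(y)$. It remains to use \eqref{chern}.
\end{proof}

\subsection{The layers}

Fix an outcome for which the conclusions of both lemmas hold. Let $\ve_0=c_0^2/4$, and $\ve_t=t^{-4}$ for $t\ge1$. By Lemma \ref{LPot} and \eqref{Ut},
\[
\lim_{n_0\to\infty}\sum_{n\ge n_0}\|V_{0,n}\|_\infty=0,\qquad
\sum_{n>t}\|V_{t,n}\|_\infty\lesssim M_t^{-\eta(1-1/p)}\quad\text{for large }t.
\]
The last bound decays doubly exponentially in $t$, hence faster than $t^{-4}\exp(-qt^8)$. We can therefore choose $n_0\ge1$ so large that $\sum_{t\ge n_0}\sqrt{\ve_t}\le c_0/2$, that Lemma \ref{LBox} and the relation $\lambda_j\in Q_j$ hold from generation $n_0$ on, and that
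\begin{equation}\label{final}
\sum_{n\ge n_0,\ n>t}\|V_{t,n}\|_\infty\le\ve_t\exp(-q/\ve_t^2)\qquad\text{for }t=0\text{ and for }t\ge n_0 .
\end{equation}
Discard the generations before $n_0$. By Lemma \ref{LBox}(ii), the remaining indices can be coloured with $J$ colours in such a way that boxes of the same generation and the same colour are disjoint. Let $\Gamma$ be the subsequence of one colour. We show that it satisfies the hypotheses of Proposition \ref{PGlue}.

Denote the generation of $j$ by $n(j)$. For $\lambda_j\in\Gamma$, let $t(j)$ be the largest $t\in[n_0,n(j))$ such that $Q_j$ meets a box of generation $t$, and let $t(j)=0$ if there is none. Put $\Gamma_t=\{\lambda_j\in\Gamma:t(j)=t\}$. By construction,
\begin{equation}\label{order}
Q_j\cap Q_{j'}\ne\emptyset\ \text{ and }\ n(j')>n(j)\quad\Longrightarrow\quad t(j')\ge n(j)>t(j).
\end{equation}
Two distinct intersecting boxes of $\Gamma$ belong to different generations, hence to different layers. This is (a).

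Suppose that $\lambda_{j'}\in Q_j$ for two distinct indices of $\Gamma$. Then $Q_{j'}$ meets $Q_j$. The colouring excludes $n(j')=n(j)$, and Lemma \ref{LBox}(i) excludes $n(j')<n(j)$. So $t(j')>t(j)$ by \eqref{order}, which is (b).

Finally, $\lambda_j\in\Gamma_t$ implies $n(j)>t$ and $\zeta_j\in U_t$, so (c) follows from \eqref{final}. Thus each colour is multiplier interpolating, and Theorem \ref{TUnion} is proved. \qed

\section{Separated random sequences}\label{SSep}

We follow the scheme of Cochran \cite{C}. Let $G_i$ denote the $i$th factor of $G$, so that $G_i\le1$. For $\gamma\in(0,1)$ put $A_m=\prod_i2^{\gamma_id_im_i}$.

\begin{proof}[Proof of Proposition \ref{PSep}]
\emph{The convergent case.} Let $\gamma$ be as in \eqref{S}. We claim that for $z,w\in\BB_{d_i}$,
\begin{equation}\label{close}
G_i(z,w)^2\ge\gamma\quad\Longrightarrow\quad\Delta(z,w)\lesssim\min(1-|z|,1-|w|)^{\gamma_i}.
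\end{equation}
Write $\Delta=\Delta(z,w)$ and note that $1-|w|\le\Delta$. If $s_i>0$, the hypothesis gives $\Delta^2\lesssim(1-|z|)(1-|w|)$, so $\Delta\lesssim1-|z|$. If $s_i=0$, then $|k^{(0)}(z,w)|\le\log(1/\Delta)+C\le k^{(0)}(w,w)+C'$. As $k^{(0)}(w,w)\ge1$, it follows that
\[
\gamma k^{(0)}(z,z)\le\frac{|k^{(0)}(z,w)|^2}{k^{(0)}(w,w)}\le\log\frac1\Delta+C'',
\]
so $\Delta\lesssim(1-|z|)^\gamma$. By symmetry, \eqref{close} holds.

The numbers $x_m=N_mA_m^{-1/2}$ are square summable. By \eqref{close} and \eqref{cap}, the expected number of pairs $j\ne j'$ with $G(\lambda_j,\lambda_{j'})^2\ge\gamma$ is at most a constant times
\[
\sum_{m,m'}N_mN_{m'}\prod_i2^{-\gamma_id_i\max(m_i,m_i')}
=\sum_{m,m'}x_mx_{m'}\prod_i2^{-\gamma_id_i|m_i-m_i'|/2}\lesssim\sum_mx_m^2 .
\]
So almost surely there are only finitely many such pairs. The points are almost surely distinct, and separation follows.

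\emph{The divergent case.} Fix a small $\ve>0$ and take $\gamma=1-\ve$, so that $\sum_mN_m^2/A_m=\infty$. In the $i$th factor, suppose that $2^{-m_i-1}<1-r\le2^{-m_i}$ and
\[
0\le r-r'\le\ve2^{-m_i},\qquad\Delta(\xi,\xi')\le\ve2^{-\gamma_im_i},\qquad|\xi|=|\xi'|=1.
\]
Then $\Delta(r\xi,r'\xi')\le(1+4\ve)(1-r^2)^{\gamma_i}$. Hence $G_i(r\xi,r'\xi')$ is at least $(1+4\ve)^{-s_i}$ if $s_i>0$, and at least $\gamma-4\ve$ if $s_i=0$.

Among the points counted by $N_m$ there are $n_m\ge c_\ve N_m$ whose $i$th radii differ by at most $\ve2^{-m_i}$ for every $i$. Partition $\Sp$ into $a_m\le C_\ve A_m$ Borel cells, on each of which $\Delta(\xi_i,\xi_i')\le\ve2^{-\gamma_im_i}$ for every $i$. By Maclaurin's inequality, the probability that $n_m$ independent uniform points fall into distinct cells is largest when the cells have equal measure. It is therefore at most $\exp(-n_m(n_m-1)/(2a_m))$.

Since $\sum_m1/A_m<\infty$, we have $\sum_mn_m(n_m-1)/a_m=\infty$. Different $m$ involve independent points, so almost surely two of the selected points have their directions in the same cell for some $m$. They satisfy $G\ge1-C\ve$, with $C$ independent of $\ve$. Let $\ve\to0$ along a sequence.
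\end{proof}

\section{Proof of Theorem \ref{TMain}}\label{SMain}

We first recall the standard implications between our four properties. We have $M_\varphi^*k_\lambda=\overline{\varphi(\lambda)}k_\lambda$. So the normalized kernels of a multiplier interpolating sequence form an unconditional basic sequence, hence a Riesz sequence, and this is universal interpolation. Universal interpolation trivially implies simple interpolation. For a simply interpolating sequence, the open mapping theorem, applied to the closed restriction operator, gives
\begin{equation}\label{minimal}
\inf_j\operatorname{dist}\big(k_{\lambda_j}/\|k_{\lambda_j}\|,\ \operatorname{span}\{k_{\lambda_{j'}}:j'\ne j\}\big)>0 .
\end{equation}
In particular the sequence is separated.

If \eqref{Z} or \eqref{S} fails, then almost surely $\Lambda$ is not simply interpolating, by Propositions \ref{PZero} and \ref{PSep}. If both hold and $\alpha\in(0,1]^q$, then $\Lambda$ is almost surely multiplier interpolating, by Theorem \ref{TUnion}, Proposition \ref{PSep} and Lemma \ref{LUnion}.

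Now let $\alpha$ be scalar. For a point counted by $N_m$ we have $\kappa_j\simeq2^{(1-\alpha)d\cdot m}$ if $\alpha<1$, and $\kappa_j\simeq\prod_i(1+m_i)$ if $\alpha=1$.
\begin{itemize}
\item If $\alpha<1/2$, then \eqref{S} gives $N_m\lesssim2^{d\cdot m/2}$, which implies \eqref{Z}.
\item If $1/2\le\alpha<1$, then \eqref{Z} gives $\sum_mN_m2^{-d\cdot m/2}<\infty$, which implies \eqref{S}.
\item If $\alpha=1$, then \eqref{Z} forces $N_m$ to grow at most polynomially, which implies \eqref{S}.
\end{itemize}
In each case the two conditions together amount to $\Sigma_\alpha<\infty$.

It remains to prove sufficiency for $\alpha=0$. Since $\Sigma_0=\Sigma_{1/4}$, the sequence is almost surely interpolating for $\cM_{1/4}$, and this algebra is contained in $H^\infty(\Omega)$. \qed

\begin{proof}[Proof of Corollaries \ref{CBreak} and \ref{CHinf}]
Part (1) of Corollary \ref{CBreak} follows from Theorem \ref{TMain} and Proposition \ref{PSep}. For part (2), an interpolating sequence is a zero sequence: take a function vanishing at all of its points but one, and multiply it by a nonzero affine function vanishing at the remaining point. Conversely, an almost sure zero sequence satisfies \eqref{Z} by Proposition \ref{PZero}, and Theorem \ref{TMain} applies.

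The first assertion of Corollary \ref{CHinf} is the case $\alpha=0$ of Theorem \ref{TMain}. The second follows from Theorem \ref{TUnion} with $\alpha=\delta/2$.
\end{proof}

\section{Annex: Proof of Proposition \ref{PZero}}

Suppose that $\sum_j\kappa_j^{-1}=\infty$. By compactness there is $r^*\in[0,1]^q$ such that $\sum_{r_j\in O}\kappa_j^{-1}=\infty$ for every neighbourhood $O$ of $r^*$. Let
\[
E=\{i:r_i^*>0\},\qquad I=\{j:r_{j,i}\ge r_i^*/2\text{ for all }i\in E\},
\]
so that $\sum_{j\in I}\kappa_j^{-1}=\infty$. Let $\mathcal E$ be the subspace of $\cD_\alpha$ consisting of the functions of $(z_i)_{i\in E}$ only, and let $z^\tau$ be a monomial in $\mathcal E$.

The kernel has an expansion $\sum_{\tau'}a_{\tau'}z^{\tau'}\overline{w}^{\tau'}$ with positive coefficients, and the monomials are orthogonal in $L^2(\sigma)$. Hence
\[
\EE\big[\zeta_j^\tau k_{\lambda_j}\big]=c_{j}z^\tau,\qquad c_j=a_\tau\|\zeta^\tau\|_{L^2(\sigma)}^2\prod_{i\in E}r_{j,i}^{|\tau_i|},
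\]
and $c_j$ is bounded below for $j\in I$. The independent random vectors $Z_j=\zeta_j^\tau k_{\lambda_j}/c_j$, $j\in I$, thus have mean $z^\tau$ and satisfy $\|Z_j\|^2\le C_\tau\kappa_j$. For a finite set $I'\subset I$ and $A=\sum_{j\in I'}\kappa_j^{-1}$ we get
\[
\EE\Big\|z^\tau-\frac1A\sum_{j\in I'}\frac{Z_j}{\kappa_j}\Big\|^2\le\frac{C_\tau}{A}.
\]
We can make $A$ arbitrarily large while using only indices beyond any given $n$. Consequently, almost surely, the closed span of $\{k_{\lambda_j}:j>n\}$ contains $\mathcal E$ for every $n$.

The squared distance from $k_{\lambda_j}/\|k_{\lambda_j}\|$ to $\mathcal E$ equals $1-\prod_{i\notin E}k^{(s_i)}(\lambda_{j,i},\lambda_{j,i})^{-1}$, which tends to $0$ along a subsequence with $r_j\to r^*$. So \eqref{minimal} fails almost surely, and $\Lambda$ is not simply interpolating.

If $\liminf_jr_{j,i}>0$ for every $i$, then $\mathcal E=\cD_\alpha$. The kernels $k_{\lambda_j}$ are then almost surely complete, and no nonzero function vanishes on $\Lambda$. \qed

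\end{document}
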